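\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{Recursive integrals, Taylor series and completeness for the planar Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The recursive integrals of two nonvanishing complex-valued functions $f(x)$ and $g(y)$, substituted for the powers of $x$ and $y$ in the harmonic polynomials, give a family of solutions of the Schr\"odinger equation satisfied by $fg$. Campos, Kravchenko and Torba proved the completeness of this family in symmetric domains by means of transmutation operators. We give a self-contained proof without transmutations. It consists of Taylor's formula, a gradient estimate and a duality argument, and it applies to every simply connected domain. Completeness up to the boundary follows. Separately, we obtain their transmutation theorem, for any continuous potential, by a short direct computation.
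\end{abstract}

\section{Introduction}

Families of exact solutions built by recursive integration go back to Bers and Gelbart \cite{BG}. A Schr\"odinger equation with a nonvanishing solution $f(x)g(y)$ has such a family $\{u_m\}$, and for real $f$ and $g$ its completeness follows from pseudoanalytic function theory \cite{CCK}. The complex case was treated by Campos, Kravchenko and Torba. Their main result \cite[Theorem 26]{CKT} says that, in a domain which is a union of coordinate rectangles centred at the origin, every solution is a locally uniform limit of linear combinations of the $u_m$.

That proof starts from Marchenko's integral representations of solutions \cite{Marchenko}, whose kernel solves a Goursat problem. Comparison with the spectral parameter power series yields a Volterra operator taking powers to recursive integrals. This operator is shown to be a transmutation, it is inverted in each variable, and the Runge theorem for harmonic functions is applied. Kravchenko and Torba \cite{KT} and Campos \cite{Campos} later simplified and extended several of these steps, and in \cite{CKM} the same scheme gave expansion and Runge theorems for a bicomplex Vekua equation. All proofs for complex $f$ and $g$ known to us pass through transmutations.

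We show that none of these steps is needed, including the harmonic Runge theorem. The operator $\partial_x-f'/f$ takes a solution for the pair $(f,g)$ to a solution for $(1/f,g)$, and likewise in $y$. A solution can therefore be differentiated in this sense any number of times, although the potential is only continuous, and only four equations ever occur. One gradient estimate thus controls all the derivatives, and the solution is the sum of a Taylor series whose terms are multiples of the $u_m$. This series supplies both things that the usual duality argument requires: approximation of solutions defined in a large square, and unique continuation. Apart from the fundamental solution of the Laplacian, we use only basic functional analysis. The same proof covers the two variants \cite[Theorems 27 and 29]{CKT}, of which the first relied on \cite{CCK} and the second assumed the Runge property.

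The ingredients have well-known sources. The first-order operators are Darboux transformations, and they underlie the calculus of \cite{BG}. A Taylor formula for recursive integrals is given in \cite{KMT}. Expansion theorems for real coefficients are due to Bers \cite{Bers} and to Agmon and Bers \cite{AB}. Our estimate of the derivatives imitates the textbook proof that harmonic functions are analytic, and the duality argument is that of Lax \cite{Lax} and Malgrange \cite{Malgrange}. Our contribution is the direct proof obtained by combining them. We claim no priority for the passage to general domains, which can also be made from \cite{CKT} with the general theory of the Runge property; see \cite{KV} on that subject.

Section 2 contains the definitions and Taylor's formula. In Section 3 we expand solutions in series, and in Section 4 we prove completeness. Section 5, on which the earlier sections do not depend, gives a short proof of the transmutation theorem \cite[Theorem 11]{CKT}. Section 6 is a summary.

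\section{Recursive integrals and Taylor's formula}

Let $J_1$ and $J_2$ be intervals containing $0$, and let $f\in C^2(J_1)$ and $g\in C^2(J_2)$ be complex-valued functions without zeros, with $f(0)=g(0)=1$. (Any other base point is reduced to the origin by a translation.) The product $fg$ solves
\begin{equation}
Lu:=\Delta u-qu=0,\qquad q(x,y)=\frac{f''(x)}{f(x)}+\frac{g''(y)}{g(y)}. \label{Schr}
\end{equation}
Put $f_j=f$ for even $j$ and $f_j=1/f$ for odd $j$, and define
\[
D_jv=f_j\,\partial_x\Bigl(\frac{v}{f_j}\Bigr),\qquad
R_jv(x)=\int_0^x\frac{f_j(x)}{f_j(s)}\,v(s)\,ds,\qquad
\varphi_j=j!\,R_0\cdots R_{j-1}f_j .
\]
Thus $\varphi_0=f$, and $\varphi_j/(j!f)$ is the $j$-fold iterated integral with weights $f^{-2},f^2,f^{-2},\dots$, read from the outside in. These are the recursive integrals of \cite[Section 3]{CKT}. The analogues of $f_j$, $D_j$, $\varphi_j$ for the function $g$ and the variable $y$ are denoted by $g_k$, $E_k$, $\psi_k$.

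We have $D_jR_j=\mathrm{Id}$, $D_jf_j=0$ and, with $p=f_j'/f_j$,
\begin{equation}
D_{j+1}D_j=(\partial_x+p)(\partial_x-p)=\partial_x^2-f_j''/f_j. \label{factor}
\end{equation}
Since $R_{j+2}=R_j$, it follows that
\begin{equation}
\varphi_j''-(f''/f)\,\varphi_j=j(j-1)\varphi_{j-2}, \label{basis}
\end{equation}
where the right-hand side is zero for $j=0,1$.

\begin{definition}
Set $u_0=fg$ and, for $n\ge1$,
\begin{align*}
u_{2n-1}&=\sum_{k\ \mathrm{even}}(-1)^{k/2}\binom nk\varphi_{n-k}(x)\psi_k(y),\\
u_{2n}&=\sum_{k\ \mathrm{odd}}(-1)^{(k+1)/2}\binom nk\varphi_{n-k}(x)\psi_k(y),
\end{align*}
where $0\le k\le n$.
\end{definition}

This is the family of \cite[Section 6]{CKT}. It arises from $1$, $\operatorname{Re}(x+iy)^n$ and $-\operatorname{Im}(x+iy)^n$ by the substitution $x^jy^k\mapsto\varphi_j\psi_k$, so by \eqref{basis} each $u_m$ solves \eqref{Schr}.

\begin{remark}
\label{RemExt}
On a compact subinterval of $J_1$ containing $0$ we can write $f=e^F$ with $F\in C^2$, and extend $F$ to a compactly supported $C^2$ function on $\mathbb R$. This does not change the $\varphi_j$ on that subinterval, and the same applies to $g$. Accordingly, until the end of Section 3 we take $f$ and $g$ to be defined on $\mathbb R$ and constant outside a bounded interval. We fix an upper bound $A\ge1$ for all the ratios $|f(s)/f(t)|$ and $|g(s)/g(t)|$.
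\end{remark}

\begin{theorem}
\label{ThTaylor}
We have $|\varphi_j(x)|\le A(A|x|)^j$. If $v^{[0]}=v$, $v^{[j+1]}=D_jv^{[j]}$, and $v^{[j]}\in C^1[-r,r]$ for $j<n$, then for $|x|\le r$
\begin{equation}
\Bigl|v(x)-\sum_{j<n}v^{[j]}(0)\frac{\varphi_j(x)}{j!}\Bigr|\le\frac{(A|x|)^n}{n!}\max_{[-r,r]}|v^{[n]}|. \label{Taylor}
\end{equation}
\end{theorem}

\begin{proof}
The fundamental theorem of calculus gives $v^{[j]}=v^{[j]}(0)f_j+R_jv^{[j+1]}$. By iteration, the difference in \eqref{Taylor} equals $R_0\cdots R_{n-1}v^{[n]}$. Both estimates follow because $f_j$ and the kernel of $R_j$ are bounded by $A$.
\end{proof}

\section{Taylor series of solutions}

Consider the operators
\[
L_{jk}=\Delta-f_j''/f_j-g_k''/g_k=D_{j+1}D_j+E_{k+1}E_k .
\]
There are only four of them, their potentials are bounded and continuous, and $L_{00}=L$. By a solution we mean a function which lies in $L^s_{\mathrm{loc}}$ for some $s>1$ and satisfies the equation in the sense of distributions. Classical solutions are included. We write $Q(z,r)$ for the closed square $z+[-r,r]^2$, and $Q_r=Q(0,r)$.

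\begin{theorem}
\label{ThDer}
Let $L_{jk}v=0$ in an open set $G$. Then $v\in C^1(G)$ and
\begin{equation}
L_{j+1,k}(D_jv)=0,\qquad L_{j,k+1}(E_kv)=0. \label{Darboux}
\end{equation}
There is a constant $C\ge1$, depending only on $f$ and $g$, such that
\begin{equation}
|\nabla v(z)|,\ |D_jv(z)|,\ |E_kv(z)|\le\frac C\varepsilon\max_{Q(z,\varepsilon)}|v| \label{grad}
\end{equation}
whenever $0<\varepsilon\le1$ and $Q(z,\varepsilon)\subset G$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the product of $\frac1{2\pi}\log|z|$ and a smooth function supported in the unit disc and equal to $1$ near $0$. Then $\Delta\Gamma=\delta-\rho$ with $\rho$ smooth. Put $\Gamma_\varepsilon(z)=\Gamma(z/\varepsilon)$ and $\rho_\varepsilon(z)=\varepsilon^{-2}\rho(z/\varepsilon)$, so that $\delta=\rho_\varepsilon+\Delta\Gamma_\varepsilon$. If we write the equation as $\Delta v=Vv$, then at distance greater than $\varepsilon$ from $\partial G$
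\[
v=\rho_\varepsilon*v+\Gamma_\varepsilon*(Vv).
\]
As $\Gamma$ is integrable to every finite power, $v$ is continuous (after correction on a null set). As $\nabla\Gamma\in L^1$, it is then $C^1$. The $L^1$ norms of $\nabla\rho_\varepsilon$ and $\nabla\Gamma_\varepsilon$ are constant multiples of $1/\varepsilon$ and $\varepsilon$, and $V$, $f'/f$, $g'/g$ are bounded. This gives \eqref{grad}.

Next write the equation as $D_{j+1}D_jv+Bv=0$, where $B=\partial_y^2-g_k''/g_k$. Apply $D_j$, which equals $D_{j+2}$ and commutes with $B$:
\[
D_{j+2}D_{j+1}(D_jv)+B(D_jv)=0 .
\]
This computation and \eqref{factor} are valid in distributions, because the coefficient $f'/f$ is $C^1$ and multiplies only continuous functions and their first derivatives. We have obtained the first equation in \eqref{Darboux}, and the second is symmetric.
\end{proof}

For a solution $u$ of \eqref{Schr} we may therefore define, for all $j,k\ge0$,
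\[
u^{[j,k]}=D_{j-1}\cdots D_0\,E_{k-1}\cdots E_0\,u ,
\]
and this function is a $C^1$ solution of $L_{jk}u^{[j,k]}=0$. Since operators acting in different variables commute, the last equation reads
\begin{equation}
u^{[j+2,k]}+u^{[j,k+2]}=0. \label{rec}
\end{equation}

\begin{theorem}
\label{ThSeries}
Let $\theta=1/(4eAC)$.
\begin{enumerate}
\item[(a)] Let $r>0$, let $Lu=0$ near $Q_{2r}$, and put $c_{jk}=u^{[j,k]}(0,0)$. Then, uniformly on $Q_{\theta r}$,
\begin{equation}
u=c_{00}u_0+\sum_{n=1}^\infty\frac{c_{n,0}\,u_{2n-1}-c_{n-1,1}\,u_{2n}}{n!}. \label{series}
\end{equation}
\item[(b)] A solution of \eqref{Schr} in a connected open set which vanishes on a disc vanishes identically.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $n=j+k\ge r$, then $n$ applications of \eqref{grad} with $\varepsilon=r/n$ give
$\max_{Q_r}|u^{[j,k]}|\le(Cn/r)^n\max_{Q_{2r}}|u|$. Moreover $n^n\le e^nn!\le(2e)^nj!\,k!$. Only finitely many pairs have $j+k<r$, so for some $M$
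\[
\max_{Q_r}|u^{[j,k]}|\le M\,j!\,k!\,(2eC/r)^{j+k}\qquad\text{for all }j,k .
\]
Let $(x,y)\in Q_{\theta r}$. Apply \eqref{Taylor} first to $u(x,\cdot)$, with $g$ in place of $f$, and then to each $u^{[0,k]}(\cdot,0)$. By the choice of $\theta$, the $n$th remainder is $O(2^{-n})$ in each case. Hence
\[
u(x,y)=\sum_k u^{[0,k]}(x,0)\frac{\psi_k(y)}{k!}=\sum_k\sum_j c_{jk}\frac{\varphi_j(x)\psi_k(y)}{j!\,k!}.
\]
The general term is at most $MA^22^{-j-k}$ in modulus, so we may group the terms with $j+k=n$. By \eqref{rec}, $c_{n-k,k}$ equals $(-1)^{k/2}c_{n,0}$ for even $k$ and $(-1)^{(k-1)/2}c_{n-1,1}$ for odd $k$. This gives \eqref{series}.

(b) Any point can serve as the origin in (a), since multiplying $f$ and $g$ by constants does not change $D_j$ and $E_k$. Hence the set where all the $u^{[j,k]}$ vanish is open. It is also relatively closed and contains the disc.
\end{proof}

\section{Completeness of the family of solutions}

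We return to functions $f$ and $g$ given on arbitrary intervals and prove the main theorem.

\begin{theorem}
\label{ThMain}
Let $f\in C^2(J_1)$ and $g\in C^2(J_2)$ be complex-valued functions without zeros, with $f(0)=g(0)=1$. Let $u$ be a solution of \eqref{Schr} in a simply connected domain $\Omega\subset J_1\times J_2$. Then on every compact set $S\subset\Omega$ the function $u$ can be approximated uniformly, together with its first derivatives, by finite linear combinations of the $u_m$.
\end{theorem}

\begin{proof}
Add to $S$ the bounded components of its complement. The new $S$ is compact, its complement is connected, and it lies in $\Omega$ because $\Omega$ is simply connected. Modify $f$ and $g$ as in Remark \ref{RemExt}, leaving $L$ and the $u_m$ unchanged near $S$. Let
\begin{equation}
\mu(v)=\int_S v\,d\mu_0+\int_S v_x\,d\mu_1+\int_S v_y\,d\mu_2 \label{mu}
\end{equation}
be a functional, given by three complex measures, which annihilates every $u_m$. By the Hahn--Banach and Riesz theorems for $C(S)^3$, it suffices to show that $\mu(u)=0$.

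Choose $r$ so that $S$ lies in the interior of $Q_{\theta r}$, and let $Q=(-3r,3r)^2$. Consider the bounded operator $L:X\to L^4(Q)$ on the Banach space
\[
X=\{v\in C^1(\overline Q):\ \Delta v\in L^4(Q)\},\qquad \|v\|_X=\|v\|_{C^1}+\|\Delta v\|_{L^4}.
\]

\emph{The range of $L$ is closed.} Since $\log|z|$ and its gradient lie in $L^{4/3}_{\mathrm{loc}}$, the logarithmic potential $NF=\frac1{2\pi}\log|z|*F$ maps $L^4(Q)$ boundedly into $X$, and $\Delta NF=F$. By the Arzel\`a--Ascoli theorem, $qN$ is compact on $L^4(Q)$. So $LN=\mathrm{Id}-qN$ has closed range of finite codimension, by the Fredholm alternative. The range of $L$ contains this subspace and is therefore closed.

\emph{The functional $\mu$ vanishes on the kernel of $L$.} An element of the kernel is the sum of a series \eqref{series} on $Q_{\theta r}$. By \eqref{grad}, applied to the remainders, the series converges uniformly on $S$ together with its first derivatives.

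By the open mapping theorem, $Lv\mapsto\mu(v)$ is thus a well-defined bounded functional on the range of $L$. Hence there is $w\in L^{4/3}(Q)$ with $\mu(v)=\int_Qw\,Lv$ for all $v\in X$. Extend $w$ by zero to the plane. Taking for $v$ the restrictions of functions in $C_c^\infty(\mathbb R^2\setminus S)$, we see that $Lw=0$ in the connected open set $\mathbb R^2\setminus S$. As $w=0$ outside $Q$, Theorem \ref{ThSeries}(b) gives $w=0$ outside $S$. Therefore
\begin{equation}
\mu(v)=\int_Sw\,Lv\,dx\,dy\qquad\text{for all }v\in X. \label{rep}
\end{equation}
Finally, take $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $S$. Then $\eta u\in X$ and $L(\eta u)=0$ near $S$, so $\mu(u)=\mu(\eta u)=0$.
\end{proof}

\begin{remark}
Theorem \ref{ThMain} contains Theorems 26, 27 and 29 of \cite{CKT}. Their additional hypotheses (symmetry of $\Omega$, reality of one factor, the Runge property) are not used.
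\end{remark}

Formula \eqref{rep} also gives approximation up to the boundary. Here, as in \cite{CKT}, we start from the harmonic case. It rests on two classical facts about a domain $\Omega$ bounded by a rectifiable Jordan curve. By Walsh's theorem \cite{Walsh}, a function holomorphic in $\Omega$ and continuous on $\overline\Omega$ is a uniform limit of polynomials. By the Fej\'er--Riesz theorem \cite[Chapter 3]{Duren}, a conformal map of the disc onto $\Omega$ takes each diameter to an arc at most half as long as $\partial\Omega$.

\begin{theorem}
\label{ThBoundary}
Let $f$ and $g$ be as in Theorem \ref{ThMain}, and let $\Omega$ be the interior of a rectifiable Jordan curve, with $\overline\Omega\subset J_1\times J_2$. Every solution $u\in C^1(\overline\Omega)$ of \eqref{Schr} in $\Omega$ can be approximated uniformly on $\overline\Omega$, together with its first derivatives, by finite linear combinations of the $u_m$. In particular, $u$ and $\partial u/\partial n$ are approximated in $L^2(\partial\Omega)$.
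\end{theorem}

\begin{proof}
The set $S=\overline\Omega$ has connected complement. So, after extending $f$ and $g$, we have \eqref{rep} for every functional \eqref{mu} annihilating the $u_m$, and again we must show that $\mu(u)=0$.

Let $U=N(qu\mathbf 1_S)\in X$. The function $\omega=u-U$ is harmonic in $\Omega$, so $\partial_z\omega$ and $\overline{\partial_{\bar z}\omega}$ are holomorphic in $\Omega$ and continuous on $S$. By Walsh's theorem there are harmonic polynomials $P_n$ with $\nabla P_n\to\nabla\omega$ uniformly on $S$. Normalize them to agree with $\omega$ at a fixed point of $\Omega$. Integration along the conformal images of the radii shows that $P_n\to\omega$ uniformly as well. Thus $v_n=P_n+U\in X$ tends to $u$ uniformly on $S$ with its first derivatives, and $Lv_n=q(u-v_n)$ almost everywhere on $S$. By \eqref{rep}, $\mu(u)=\lim\mu(v_n)=0$.
\end{proof}

\begin{remark}
This gives Theorems 30 and 31 of \cite{CKT}, without the H\"older condition on $\nabla u$. In the first of them the boundary is automatically a rectifiable Jordan curve, since it consists of four monotone arcs. In the second we understand this regularity as implicit in the use of arc length and of the outer normal.
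\end{remark}

\section{Transmutations and recursive integrals}

The transmutation theorem of \cite{CKT} has other applications, and it too has a short proof. Let $J_1=[-a,a]$, $q_1=f''/f$ and $h=f'(0)$. Marchenko's kernel is $K(x,t)=H(\frac{x+t}2,\frac{x-t}2)$, where $H$ solves the Goursat problem in its integral form
\[
H(\alpha,\beta)=\frac12\int_0^\alpha q_1(s)\,ds+\int_0^\alpha\!\!\int_0^\beta q_1(s+t)H(s,t)\,dt\,ds,\qquad|\alpha|+|\beta|\le a .
\]
There is exactly one continuous solution, since the $n$th power of the double integral operator has norm at most $(a^2\max|q_1|)^n/n!^2$. The equation shows that $H_\beta$ and $\partial_\alpha H_\beta=q_1(\alpha+\beta)H$ are continuous, and that $H_\beta(0,\beta)=0$. The operator introduced in \cite{CKT} is
\[
\mathbf Tv(x)=v(x)+\int_{-x}^x\Bigl(\frac h2+K(x,t)+\frac h2\int_t^x\bigl(K(x,s)-K(x,-s)\bigr)ds\Bigr)v(t)\,dt .
\]

For $q_1\in C^1$, the case stated in \cite{CKT}, it is known that the transmutation identity can be checked by differentiating the kernel twice \cite{KT}. For continuous $q_1$, the proofs surveyed in \cite[Section 5]{Campos} use Riemann's function or approximation of the potential. The computation below avoids both, because the only second derivative of $H$ that it needs is the mixed one. The factorization $\mathbf T=TW$ used in it is implicit in \cite[Theorem 7]{CKT}; see also \cite[Section 4]{Campos}.

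\begin{theorem}
The operator $\mathbf T$ is bounded and boundedly invertible on $C[-a,a]$. For $v\in C^2[-a,a]$ we have $\mathbf Tv\in C^2[-a,a]$ and $(\mathbf Tv)''-q_1\mathbf Tv=\mathbf T[v'']$. Moreover, $\mathbf T[x^k]=\varphi_k$ for all $k\ge0$.
\end{theorem}

\begin{proof}
If $\kappa$ bounds the kernel of $\mathbf T$, then $\|(\mathbf T-\mathrm{Id})^n\|\le(2a\kappa)^n/n!$, which proves the first claim. For a continuous function $F(\alpha,\beta)$ put
\[
\langle F\rangle(x)=\int_0^xF(\alpha,x-\alpha)\,d\alpha=\int_0^xF(x-\beta,\beta)\,d\beta .
\]
Then $\langle F\rangle'=F(x,0)+\langle F_\beta\rangle$ if $F_\beta$ is continuous, and $\langle F\rangle'=F(0,x)+\langle F_\alpha\rangle$ if $F_\alpha$ is continuous. Inside the brackets, let $v$ and its derivatives be evaluated at $\alpha-\beta$. The two rules give, respectively,
\begin{align*}
\langle Hv\rangle'&=H(x,0)v+\langle H_\beta v\rangle-\langle Hv'\rangle,\\
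\langle H_\beta v\rangle'&=q_1\langle Hv\rangle+\langle H_\beta v'\rangle .
\end{align*}
Differentiate the first line, using the second line and the first line for $v'$. The terms containing $v'$ cancel, and
\[
\langle Hv\rangle''=\tfrac12q_1v+q_1\langle Hv\rangle+\langle Hv''\rangle .
\]
Hence $Tv:=v+\int_{-x}^xK(x,t)v(t)\,dt=v+2\langle Hv\rangle$ satisfies $(Tv)''-q_1Tv=T[v'']$. It has the same value and derivative at $0$ as $v$.

Put $Wv=v+\frac h2\int_{-x}^xv(t)\,dt$, and let $Y$ be a primitive of $v$. The inner integral in the definition of $\mathbf T$ vanishes at $t=\pm x$, so integration by parts gives
\[
\int_{-x}^xv(t)\int_t^x\bigl(K(x,s)-K(x,-s)\bigr)ds\,dt=\int_{-x}^xK(x,t)\bigl(Y(t)-Y(-t)\bigr)dt .
\]
This means that $\mathbf T=TW$. Since $(Wv)''=W[v'']$, the transmutation identity follows. Also $\mathbf Tv(0)=v(0)$ and $(\mathbf Tv)'(0)=v'(0)+hv(0)$. The functions $\mathbf T[x^k]$ therefore satisfy the equations \eqref{basis} with the same Cauchy data as the $\varphi_k$, namely $(1,h)$ for $k=0$, $(0,1)$ for $k=1$ and $(0,0)$ for $k\ge2$. Uniqueness for the Cauchy problem and induction on $k$ give $\mathbf T[x^k]=\varphi_k$.
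\end{proof}

\section{Conclusions}

The functions $u_m$ are the terms of the Taylor series of a solution, once ordinary derivatives are replaced by Darboux transformations. These transformations have period two, so the convergence of the series follows from a single gradient estimate, for real and complex coefficients alike. Completeness then follows by duality. The symmetry conditions in \cite{CKT} came from integration over $[-x,x]$ and $[-y,y]$, and they disappear together with the transmutation operators.

\end{document}
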